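\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title[Physically Universal Hamiltonians]{Physically Universal Hamiltonians\\ and Absorbing States}
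\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{physical universality, autonomous control, repeated interaction, absorbing state, time reversal, quantum spin system}

\begin{abstract}
A translation invariant finite range Hamiltonian on a spin lattice is physically universal if every unitary on every finite region can be realized, to any precision, by putting the remaining spins into a basis state and waiting. Janzing asked in 2010 whether such Hamiltonians exist. We construct one on $\Z^d$ for every $d\ge2$. The construction rests on a principle from the theory of repeated interactions: an absorbing vector state together with a time reversal gives complete control. As a tool we show that this principle can be carried out by an autonomous planar device, built from a fixed finite set of local interactions and started in a basis state, with the time reversal supplied by recurrence.
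\end{abstract}
\maketitle

\section{Introduction}

Can a fixed, spatially homogeneous quantum interaction control all of its own degrees of freedom? Janzing \cite{Ja10} made this question precise. He called a lattice dynamics \emph{physically universal} if any transformation of any finite region can be implemented by initializing the complement of the region and letting the whole lattice evolve, and he asked whether a cellular automaton or a Hamiltonian with this property exists. In this paper we answer the question for Hamiltonians.

In such a model the boundary between a controller and the system it controls can be placed anywhere. For this reason these models have been proposed as a setting for the thermodynamics of control \cite{Ja10,JW18}. The property is much stronger than computational universality, which is known for many translation invariant Hamiltonians, see for example \cite{Ka08,NW08}. Those Hamiltonians act as desired on a data register provided that program and clock registers are in a legal configuration. Here the region may contain anything, including superpositions of fragments of the very machine which is to operate on it.

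In discrete time the question has been settled. Schaeffer found a physically universal classical cellular automaton \cite{Sc15a} and a quantum one \cite{Sc15b}, both in two dimensions. Salo and T\"orm\"a found a one-dimensional classical automaton \cite{ST15} and a Turing machine \cite{ST20}. To our knowledge no Hamiltonian example has been given, even if entangled programs are admitted. It does not help to drive one of these automata by a Feynman clock \cite{Fe86}, because the clock brings new degrees of freedom which must be controlled as well. Moreover its wave packet spreads, so that it acts at very uncertain times, while the region never stops evolving.

Our approach comes from the theory of repeated interactions. Gohm, Haag and K\"ummerer \cite[Theorem 3.6]{GHK17} show that all normal states of a system can be prepared from an unknown initial state as soon as one vector state can be so prepared, both for the given interaction and for its time reversal. Their model case is the micromaser, where a stream of ground state atoms makes the vacuum of a cavity absorbing. Earlier forms of the idea appear in \cite{WBKM00} and in the work of Burgarth and Giovannetti \cite{BG07}, who use it to download the state of a system into a memory and to upload it again. In all these papers an external agent switches the interaction and handles arbitrary entangled states of the stream.

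We remove this agent. The region is enclosed in a box from which its contents cannot escape. A stream of particles scatters at a corner of the box and drives it into an absorbing state, so that the initial state passes into the stream. A timer then disconnects the stream. Next a clock applies the desired unitary to the information in the stream, by an operation which commutes with the free evolution and is therefore insensitive to the spreading of the clock. Afterwards the clock leaves. What remains is a finite system, and waiting for one of its recurrences reverses the download.

The paper is organized as follows.

Section \ref{sec:def} contains the definition of physical universality and the auxiliary notions of a drainable system and of a device.

In Section \ref{sec:abs} we compute the transition operators describing the scattering of one particle, and we prove the required absorption property, Proposition \ref{prop:abs}. In Section \ref{sec:down} we pass to a stream of particles and obtain a download within a finite system.

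Section \ref{sec:proc} describes the operation on the stream and its realization by local interactions. In Section \ref{sec:rev} these steps are concatenated. The outcome, Theorem \ref{th:device}, is an autonomous counterpart of the time reversal criterion of \cite{GHK17}.

In Section \ref{sec:lattice} we define the lattice Hamiltonian, verify that its boxes are closed and drainable, and deduce the main result, Theorem \ref{th:main}: physically universal Hamiltonians exist on $\Z^d$ for all $d\ge2$.

We use the following conventions. Inner products are linear in the second argument, and identity factors in tensor products are usually omitted. We put $\N=\{1,2,\dots\}$ and write $\delta_x$ for the canonical basis of $\ell^2(\N)$. The operator $\Delta$ on $\ell^2(\N)$ is given by $\Delta\delta_x=\delta_{x-1}+\delta_{x+1}$ with $\delta_0=0$, and $\Delta_L$ is its compression to the first $L$ sites, with $\Delta_\infty=\Delta$. Symbols such as $1_{\le x}$ denote position projections.

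\section{Physical Universality and Devices}\label{sec:def}

Attach to each site of $\Z^d$ a copy of $\C^q$ with basis $\ket0,\dots,\ket{q-1}$. A translation invariant finite range Hamiltonian $H$ is the formal sum of all translates of a selfadjoint operator on finitely many sites. Its dynamics $(\alpha_t)$ on the quasi-local algebra is the pointwise norm limit of the finite volume dynamics \cite[Theorem 6.2.4]{BR97}. A \emph{program} for a finite region $R$ is a product of basis states on $\Z^d\setminus R$.

\begin{Definition}[cf.\ {\cite[Section 3.3]{Ja10}}]\label{def:pu}
$H$ is \emph{physically universal} if for every finite $R\subset\Z^d$, every unitary $U$ on $(\C^q)^{\otimes R}$ and every $\eps>0$ there are a program $\gamma$ and a time $t>0$ such that
\[
\big\|(\rho\otimes\gamma)\circ\alpha_t|_R-U\rho\,U^*\big\|_1\le\eps
\]
for all states $\rho$ on $R$, identified with their density matrices.
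\end{Definition}

\begin{Remark}
Three points should be noted.
\begin{enumerate}
\item The interaction is chosen once and for all. Only $\gamma$ and $t$ depend on the task.
\item The unitary acts on the full Hilbert space of $R$. No encoding is allowed.
\item In \cite{JW18} all quantum channels on $R$ are required. This is equivalent, see Corollary \ref{cor:channel}. Constant channels give an autonomous version of universal preparability in the sense of \cite{GHK17}.
\end{enumerate}
\end{Remark}

The dynamics inside our boxes will be far too complicated to be solved. The next definition collects what we need to know about it.

\begin{Definition}\label{def:drain}
A \emph{drainable system} consists of a finite dimensional Hilbert space $\CH_B$, a selfadjoint operator $H_B$, a contraction $a$ and a unit vector $\Omega$ such that $H_B\Omega=a\Omega=0$ and every nonzero subspace invariant under $H_B$, $a$ and $a^*a$ contains $\Omega$.
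\end{Definition}

The system is accessed only through $a$, by an apparatus of the following kind. Put $Q=\{0,\dots,4\}^2$.

\begin{Definition}\label{def:device}
A \emph{kit} consists of a finite dimensional Hilbert space $\CK$ with an orthonormal basis and a finite set $\CI$ of \emph{instructions}. An instruction is a pair $\iota=(h_\iota,\tilde h_\iota)$ of operators on $\CK^{\otimes Q}$ with $h_\iota=h_\iota^*$, and $(0,0)\in\CI$.

A \emph{device} is a finite rectangle $\mathsf P\subset\Z^2$ with lower left corner $o$, together with instructions $\iota(u)$ for $u\in\mathsf P$, such that $\iota(u)=(0,0)$ unless $u+Q\subset\mathsf P$, and $\tilde h_{\iota(u)}=0$ unless $u=o$. Its coupling to a drainable system is the Hamiltonian
\begin{equation}\label{eq:dev}
H_{\rm dev}=H_B+\sum_{u\in\mathsf P}h_{\iota(u)}+a\otimes\tilde h_{\iota(o)}+a^*\otimes\tilde h_{\iota(o)}^*
\end{equation}
on $\CH_B\otimes\CK^{\otimes\mathsf P}$, where the operators of $\iota(u)$ act on $u+Q$. The copies of $\CK$ are called \emph{cells}.
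\end{Definition}

Evolutions will be compared by Duhamel's inequality. If $H',H''$ are bounded and selfadjoint and $\Psi(r)=e^{-i(r-s)H''}\Psi$, then
\begin{equation}\label{eq:duh}
\|e^{-i(t-s)H'}\Psi-\Psi(t)\|\le\int_s^t\|(H'-H'')\Psi(r)\|\,dr .
\end{equation}
It is used together with some standard facts about $\Delta$.

\begin{Lemma}\label{lem:hop}
Let $f\in\ell^2(\N)$ have finite support.
\begin{enumerate}
\item For fixed $x$ we have $\|1_{\le x}e^{-it\Delta}f\|=O(t^{-3/2})$ as $t\to\infty$.
\item Uniformly for $t$ in bounded sets, $1_{>x}e^{-it\Delta}f\to0$ as $x\to\infty$, and $e^{-it\Delta_L}f\to e^{-it\Delta}f$ as $L\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\langle\delta_x,e^{-it\Delta}\delta_y\rangle=\frac1\pi\int_{-\pi}^{\pi}e^{-2it\cos k}\sin xk\,\sin yk\,dk$. The amplitude vanishes at the two nondegenerate stationary points on the circle, so the stationary phase expansion gives (1). Part (2) follows from the exponential series.
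\end{proof}

\section{Scattering and an Absorbing State}\label{sec:abs}

Fix a drainable system. A particle with Hamiltonian $\Delta$ can take up an energy of at most $4$, whereas the energy differences of $H_B$ may be much larger. We bridge them with a \emph{battery}. Choose an integer $M>2\|H_B\|$, let $\CH_A$ have the orthonormal basis $\beta_0,\dots,\beta_M$, and put
\[
H_A\beta_j=j\beta_j+\tfrac12(\beta_{j-1}+\beta_{j+1}),\qquad p=\kb{\beta_0}{\beta_0},
\]
where $\beta_{-1}=\beta_{M+1}=0$. This Jacobi matrix has simple eigenvalues $\eta_0<\dots<\eta_M$, and its unit eigenvectors $w_j$ can be chosen with $r_j:=\langle w_j,\beta_0\rangle>0$. The off-diagonal part has norm at most $1$, so $|\eta_j-j|\le1$. Hence
\begin{equation}\label{eq:levels}
\eta_{j+1}-\eta_j\le3,\qquad \min_j|s-\eta_j|\le\tfrac32\quad\text{for all }s\in[0,M].
\end{equation}
Put $\CH_X=\CH_B\otimes\CH_A$, $H_X=H_B+H_A$ and $\Pi=\kb\Omega\Omega\otimes1$. Let $P_e$ be the projection onto $\ker(H_X-e)$.

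A particle has the Hilbert space $\mathfrak h=\ell^2(\N)\otimes\C^3$, with an internal label $\mu\in\{0,1,2\}$. On $\CH_B\otimes\C^3$ let
\[
v=a\otimes\kb10+a^*\otimes\kb01+1\otimes\kb22 .
\]
We perturb $H_0=H_X+\Delta$ on $\CH_X\otimes\mathfrak h$ by the finite rank operator $V=v\otimes p\otimes\kb{\delta_1}{\delta_1}$. Particles with label $0$ serve to empty the system, and particles with label $2$ serve to move the battery.

We represent $\Delta$ as multiplication by $\lambda$ on $L^2(-2,2)$. Writing $\lambda=2\cos k$ with $k=k(\lambda)\in(0,\pi)$, the vector $\delta_x$ becomes $\sin(xk)/\sqrt{\pi\sin k}$. In particular $\delta_1$ becomes a strictly positive function $\kappa(\lambda)$. All such functions are extended by zero outside $(-2,2)$. For $\operatorname{Im}z>0$ put
\[
g(z)=\sum_jr_j^2\,\langle\delta_1,(z-\eta_j-\Delta)^{-1}\delta_1\rangle,\qquad G(z)=g(z-H_B).
\]
Recall that $\langle\delta_1,(z-\Delta)^{-1}\delta_1\rangle=\frac12(z-\sqrt{z^2-4})$. So $g$ extends continuously to the real axis, and analytically across it outside a finite set. Also $\operatorname{Im}g<0$ in the upper half plane, and $zg(z)\to1$ as $|z|\to\infty$. As $\det(1-G(z)v)\to1$, the operator
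\[
F(E)=v(1-G(E)v)^{-1}=(1-vG(E))^{-1}v
\]
exists for all but countably many real $E$. We denote its blocks, which act on $\CH_B$, by $F_{\nu\mu}(E)$.

We use the following facts on finite rank perturbations, see \cite[Chapters 5--7]{Ya92}. Since $H_0$ is absolutely continuous, the strong limits $\CW_\pm=\lim_{t\to\pm\infty}e^{it(H_0+V)}e^{-itH_0}$ exist and have the same range. So $S=\CW_+^*\CW_-$ is unitary and $\CW_-=\CW_+S$. In the spectral representation of $H_0$, for almost every total energy $E$, the operator $S$ acts as the unitary $1-2\pi i\,\Gamma(E)F(E)\Gamma(E)^*$. Here $\Gamma(E)$ maps $\chi\otimes\ket\mu$ to the component of $\chi\otimes\beta_0\otimes\delta_1\otimes\ket\mu$ at energy $E$, which is $\sum_e\kappa(E-e)P_e(\chi\otimes\beta_0)\otimes\ket\mu$.

Sorting by the energy $\omega$ transferred to $\CH_X$, which takes finitely many values, we obtain for $\xi\in\CH_X$ and $\lambda\in(-2,2)$
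\begin{equation}\label{eq:S}
\big(S(\xi\otimes f\otimes\ket\mu)\big)(\lambda)=\sum_{\nu,\omega}f(\lambda+\omega)\,K^\mu_{\nu,\omega}(\lambda+\omega)\xi\otimes\ket\nu ,
\end{equation}
where
\begin{equation}\label{eq:K}
K^\mu_{\nu,\omega}(\lambda)=\delta_{\nu\mu}\delta_{\omega0}-2\pi i\,\kappa(\lambda)\kappa(\lambda-\omega)\sum_eP_{e+\omega}\big(F_{\nu\mu}(e+\lambda)\otimes p\big)P_e .
\end{equation}
Unitarity gives $\sum_{\nu,\omega}K^\mu_{\nu,\omega}(\lambda)^*K^\mu_{\nu,\omega}(\lambda)=1$ almost everywhere. Therefore the \emph{transition operators}
\[
T_\mu(y)=\frac12\,y+\frac1{2\pi}\int_0^\pi\sum_{\nu,\omega}K^\mu_{\nu,\omega}(2\cos k)^*\,y\,K^\mu_{\nu,\omega}(2\cos k)\,dk
\]
are unital completely positive maps on $\mathcal B(\CH_X)$. They describe the effect of a particle which starts at a single distant site. The term $\frac12y$ comes from the half of its wave function which moves away from the system.

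\begin{Lemma}\label{lem:one}
For each $\mu$ there are linear maps $Z_x:\CH_X\to\CH_X\otimes\mathfrak h$ such that, as $x\to\infty$, for all $\xi\in\CH_X$ and $y\in\mathcal B(\CH_X)$,
\begin{enumerate}
\item $\|\CW_+Z_x\xi-\xi\otimes\delta_x\otimes\ket\mu\|\to0$,
\item $Z_x\xi\to0$ weakly,
\item $Z_x^*(y\otimes1)Z_x\to T_\mu(y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\delta_x=f_x^++f_x^-$ with $f_x^\pm=\pm e^{\pm ixk}/(2i\sqrt{\pi\sin k})$, and put
\[
Z_x\xi=\xi\otimes f_x^+\otimes\ket\mu+S(\xi\otimes f_x^-\otimes\ket\mu).
\]
For (1) it suffices to show that $(\CW_\pm-1)(\xi\otimes f^\pm_x\otimes\ket\mu)\to0$. With an arbitrarily small error, independent of $x$, we can multiply $f_x^\pm$ by a smooth function of $k$ with compact support in $(0,\pi)$. On this support, and for $\pm t\ge0$, the derivative of the phase $\pm xk-2t\cos k$ has modulus at least $c(x+|t|)$ with $c>0$. Two integrations by parts show that the freely evolved function is $O((x+|t|)^{-2})$ at the site $1$. So the integral in \eqref{eq:duh} over $\pm t\ge0$ is $O(1/x)$, and (1) follows.

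Part (2) holds because $f^\pm_x\to0$ weakly.

By \eqref{eq:S}, $Z_x\xi$ is a finite sum of fixed square integrable functions, multiplied by $e^{ixk(\lambda)}$ or by $e^{-ixk(\lambda+\omega)}$. The functions $k(\lambda)+k(\lambda+\omega)$, and $k(\lambda+\omega)-k(\lambda+\omega')$ for $\omega\ne\omega'$, are analytic and nonconstant on their intervals of definition. By the Riemann--Lebesgue lemma the cross terms in $Z_x^*(y\otimes1)Z_x$ tend to zero. Since the measure $|f_x^\pm|^2d\lambda$ equals $dk/2\pi$, the other terms add up to $T_\mu(y)$.
\end{proof}

The next proposition says that $\Omega$ is absorbing. As in the treatment of the micromaser in \cite[Proposition 4.12 and Theorem 7.3]{GHK17}, the point is to exclude an invariant part of the system from which $\Omega$ cannot be reached.

\begin{Proposition}\label{prop:abs}
For every $\eps>0$ there are $N\in\N$ and $\mu_1,\dots,\mu_N\in\{0,2\}$ such that $\|T_{\mu_1}\cdots T_{\mu_N}(1-\Pi)\|\le\eps$.
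\end{Proposition}

\begin{proof}
Put $T=\frac12(T_0+T_2)$. It suffices to prove $T^N(1-\Pi)\to0$, because the trace of this operator is the average of the traces of the positive operators in the statement.

We have $v(\Omega\otimes\ket0)=0$, hence $F_{\nu0}(E)\Omega=0$. Further $F_{02}=F_{12}=0$ and $F_{22}(E)=\tilde g(E-H_B)$ with $\tilde g=1/(1-g)$. So all $K^\mu_{\nu,\omega}(\lambda)$ with $\mu\in\{0,2\}$ leave the range of $\Pi$ invariant, and $T(1-\Pi)\le1-\Pi$. Thus $T^N(1-\Pi)$ decreases to a fixed point $y$ with $0\le y\le1-\Pi$. Each $K^\mu_{\nu,\omega}(\lambda)$ shifts the energy by $\omega$, so $T$ preserves the commutant of $H_X$, and $y$ commutes with $H_X$.

Suppose that $y\ne0$, and let $D$ be the eigenspace of its largest eigenvalue. It is invariant under $H_X$, and $\Pi D=0$. For $\xi\in D$ we have $\langle\xi,T(\|y\|-y)\xi\rangle=0$. Hence $D$ is invariant under all $K^\mu_{\nu,\omega}(\lambda)$ with $\mu\in\{0,2\}$, for almost every $\lambda$.

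\emph{Claim 1: $D=D_B\otimes\CH_A$ for a subspace $D_B\subset\CH_B$.}
The operators $K^2_{2,\omega}(\lambda)$ act on the battery alone, and by \eqref{eq:K}
\begin{equation}\label{eq:bat}
\langle w_l,K^2_{2,\omega}(\lambda)w_j\rangle=\delta_{lj}-2\pi i\,\kappa(\lambda)\kappa(\lambda-\omega)\,r_lr_j\,\tilde g(\lambda+\eta_j)
\end{equation}
if $\omega=\eta_l-\eta_j$, while the other entries vanish. Suppose that $r_j^2\tilde g(\lambda+\eta_j)=r_l^2\tilde g(\lambda+\eta_l)$ on a set of positive measure, with $j\ne l$. By analytic continuation this holds in the upper half plane. Since $\tilde g\to1$ at infinity, it follows that $r_j=r_l$. Then $\tilde g$ is periodic, hence identically $1$, which is false. So for almost every $\lambda\in(-2,2)$ the diagonal matrix $K^2_{2,0}(\lambda)$ has distinct entries, and $D$ is invariant under each $\kb{w_j}{w_j}$. By \eqref{eq:levels} the entries \eqref{eq:bat} with $l=j\pm1$ are nonzero on sets of positive measure. So $D$ is also invariant under each $\kb{w_{j\pm1}}{w_j}$, hence under $1\otimes\mathcal B(\CH_A)$. This proves the claim.

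The space $D_B$ is nonzero, orthogonal to $\Omega$ and invariant under $H_B$, hence under $G(E)$.

\emph{Claim 2: $F_{\nu0}(E)D_B\subset D_B$ for almost every $E\in I:=(\|H_B\|,M-\|H_B\|)$.}
Let $b,b'$ be eigenvalues of $H_B$, let $P^B_{b'}$ be the spectral projection for $b'$, and let $\chi\in D_B$ satisfy $H_B\chi=b\chi$. By \eqref{eq:levels} there are $j,l$ such that $\lambda=E-b-\eta_j$ and $\lambda'=E-b'-\eta_l$ lie in $(-2,2)$. Up to an added multiple of $\chi$, the coefficient of $w_l$ in $K^0_{\nu,\lambda-\lambda'}(\lambda)(\chi\otimes w_j)$ is
\[
-2\pi i\,\kappa(\lambda)\kappa(\lambda')\,r_lr_j\,P^B_{b'}F_{\nu0}(E)\chi .
\]
For $E$ outside a null set this coefficient lies in $D_B$. The scalar factor is nonzero. Dividing by it and summing over $b'$ proves the claim.

For such an $E$ let $C$ be the $00$-block of $(1-Gv)^{-1}=1+GF$. Then
\[
C=1+GF_{00},\qquad F_{10}=aC,\qquad F_{00}=a^*GF_{10}=a^*Ga\,C .
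\]
It follows that $(1-Ga^*Ga)C=1$, so $C$ is invertible. By Claim 2 it maps $D_B$ into, and therefore onto, $D_B$. Consequently $D_B$ is invariant under $a$ and under $a^*G(E)a$. By analytic continuation from $I$ it is invariant under $a^*G(z)a$ for $\operatorname{Im}z>0$, and thus under $a^*a=\lim_{z\to\infty}z\,a^*G(z)a$. By Definition \ref{def:drain} it contains $\Omega$, a contradiction.
\end{proof}

\section{Downloading into a Finite System}\label{sec:down}

All particles of the stream will move on the same line. We take them to be free fermions, so that outgoing and incoming particles pass each other. Let $\CF$ be the antisymmetric Fock space over $\mathfrak h$, with vacuum $\vac$ and annihilation operators $c_{x,\mu}$. An \emph{occupation vector} is a nonzero vector $C\,\vac$, where $C$ is a product of finitely many $c^*_{x,\mu}$. Their linear span is denoted by $\CF_{\rm fin}$. On $\CH_X\otimes\CF$ put
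\begin{align*}
H_C&=H_A+\sum_{x,\mu}(c^*_{x,\mu}c_{x+1,\mu}+c^*_{x+1,\mu}c_{x,\mu}),\qquad H_0=H_B+H_C,\\
V&=a\otimes p\otimes c^*_{1,1}c_{1,0}+a^*\otimes p\otimes c^*_{1,0}c_{1,1}+1\otimes p\otimes c^*_{1,2}c_{1,2}.
\end{align*}
Then $\|V\|\le3$. These operators preserve the particle number and are bounded on each sector. On the one-particle sector $H_0$ and $V$ are the operators of Section \ref{sec:abs}.

If $f\in\mathfrak h$ has finite support and $f_t=e^{-it\Delta}f$, then $\|[V,c^*(f_t)]\|\le3\|f_t(1)\|$ is integrable by Lemma \ref{lem:hop}. Hence the limit
\[
c^*_+(f)=\lim_{t\to\infty}e^{it(H_0+V)}c^*(f_t)e^{-it(H_0+V)}
\]
exists in norm. By the Dyson series it is an odd element of the tensor product of $\mathcal B(\CH_X)$ with the CAR algebra. Approximating it by odd local elements we see that
\begin{equation}\label{eq:anti}
\|c^*_{x,\mu}\,c^*_+(f)+c^*_+(f)\,c^*_{x,\mu}\|\to0\qquad(x\to\infty).
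\end{equation}
Since $V$ vanishes on $\CH_X\otimes\vac$, the same commutator bound shows that $\|Ve^{-itH_0}\Psi\|$ is integrable for $\Psi\in\CH_X\otimes\CF_{\rm fin}$. So the isometry $\CW_+$ exists on all of $\CH_X\otimes\CF$. It fixes $\CH_X\otimes\vac$ pointwise and satisfies $\CW_+c^*(f)=c^*_+(f)\CW_+$.

\begin{Proposition}\label{prop:stream}
For every $\eps>0$ there are an occupation vector $\varphi$ and an isometry $J:\CH_B\to\CH_A\otimes\CF_{\rm fin}$, with range in the particle number sector of $\varphi$, such that
\[
\|\psi\otimes\beta_0\otimes\varphi-\CW_+(\Omega\otimes J\psi)\|\le\eps\|\psi\|\qquad(\psi\in\CH_B).
\]
\end{Proposition}

\begin{proof}
We show by induction on $N$ that for $\Theta=T_{\mu_1}\cdots T_{\mu_N}$ and every $\eps>0$ there are an $N$-particle occupation vector $\varphi$ and a linear map $Z$ from $\CH_X$ into the $N$-particle part of $\CH_X\otimes\CF_{\rm fin}$ with
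\begin{equation}\label{eq:ind}
\|\xi\otimes\varphi-\CW_+Z\xi\|\le\eps\|\xi\|,\qquad\|Z^*(y\otimes1)Z-\Theta(y)\|\le\eps\|y\|
\end{equation}
for all $\xi$ and $y$. For $N=0$ take $\varphi=\vac$ and $Z\xi=\xi\otimes\vac$.

Given \eqref{eq:ind}, write $Z\xi=\sum_iy_i\xi\otimes C_i\vac$ as a finite sum with orthonormal occupation vectors $C_i\vac$. Then $Z^*(y\otimes1)Z=\sum_iy_i^*yy_i$. Take $Z_x$ from Lemma \ref{lem:one} for the label $\mu$. By part (2) of that lemma, after a change which tends to zero in norm, its range consists of finitely supported vectors which vanish on all modes occurring in the $C_i$. Put
\[
\varphi'=c^*_{x,\mu}\varphi,\qquad Z'=(-1)^N\sum_iC_iZ_xy_i .
\]
Let $C_i^+$ be $C_i$ with each $c^*$ replaced by $c^*_+$. By \eqref{eq:anti} and Lemma \ref{lem:one}(1), as $x\to\infty$,
\begin{align*}
c^*_{x,\mu}\CW_+Z\xi&=\sum_ic^*_{x,\mu}C_i^+(y_i\xi\otimes\vac)\\
&=(-1)^N\sum_iC_i^+\CW_+Z_xy_i\xi+o(1)=\CW_+Z'\xi+o(1).
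\end{align*}
On the range of $Z_x$ we have $C_i^*C_j=\delta_{ij}$. Therefore
\[
Z'^*(y\otimes1)Z'=\sum_iy_i^*Z_x^*(y\otimes1)Z_xy_i\longrightarrow Z^*(T_\mu(y)\otimes1)Z .
\]
As $\CH_X$ is finite dimensional, for large $x$ the pair $\varphi',Z'$ satisfies \eqref{eq:ind} for $\Theta T_\mu$ with $2\eps$. This completes the induction.

Now take $\Theta$ from Proposition \ref{prop:abs}. Then $\|(1-\Pi)Z\|^2\le2\eps$. Define $J_0$ by $\Pi Z(\psi\otimes\beta_0)=\Omega\otimes J_0\psi$. It satisfies the asserted estimate with $\eps'=\eps+\sqrt{2\eps}$. Since $\CW_+$ is isometric, the singular values of $J_0$ are within $\eps'$ of $1$. For $\eps'<1$ the isometry $J=J_0(J_0^*J_0)^{-1/2}$ thus satisfies the estimate with $2\eps'$, and $\eps$ was arbitrary.
\end{proof}

Recurrence requires a finite system, so we cut the line after $\ell$ sites. We write $\CF_\ell\subset\CF$ for the corresponding Fock space and keep the symbol $H_C$ for the truncated Hamiltonian. The particles are now reflected and return. To disconnect them beforehand we add a \emph{timer}, that is, a further particle with Hamiltonian $\Delta_L$ which starts at $\delta_1$. The interaction is present only while its position is at most $x_0$. With $O=1_{\le x_0}$ on the timer we put
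\[
H_D^0=H_B+H_C+\Delta_L,\qquad H_D=H_D^0+V\otimes O .
\]
In the next statement it is essential that $\ell$ and $J$ do not depend on $s_2$.

\begin{Proposition}\label{prop:down}
For every $\eps>0$ there are integers $\ell\ge M$ and $x_0$, a time $s_1$, an occupation vector $\varphi\in\CF_\ell$ and an isometry $J:\CH_B\to\CH_A\otimes\CF_\ell$ with the following property. For every $s_2>s_1$ and all sufficiently large finite $L$,
\begin{equation}\label{eq:down}
\big\|e^{-isH_D}(\psi\otimes\beta_0\otimes\varphi\otimes\delta_1)-e^{-isH_D^0}(\Omega\otimes J\psi\otimes\delta_1)\big\|\le\eps
\end{equation}
for all $s\in[s_1,s_2]$ and all unit vectors $\psi\in\CH_B$, and
\begin{equation}\label{eq:closed}
\int_{s_1}^{s_2}\|Oe^{-is\Delta_L}\delta_1\|\,ds\le\eps .
\end{equation}
\end{Proposition}

\begin{proof}
We prove this with $12\eps$ in place of $\eps$, starting from $\ell=L=\infty$. Take $\varphi$ and $J$ from Proposition \ref{prop:stream}, and choose $s_0$ such that
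\begin{equation}\label{eq:tail}
\int_{s_0}^\infty\|Ve^{-isH_0}(\Omega\otimes J\psi)\|\,ds\le\eps
\end{equation}
for all unit vectors $\psi$. Then $e^{-is_0(H_0+V)}(\psi\otimes\beta_0\otimes\varphi)$ is within $2\eps$ of $e^{-is_0H_0}(\Omega\otimes J\psi)$. Choose $x_0$ with $3\int_0^{s_0}\|(1-O)e^{-is\Delta}\delta_1\|\,ds\le\eps$. Comparing $H_D$ with $H_D^0+V$ by \eqref{eq:duh}, we get \eqref{eq:down} at $s=s_0$ with the bound $3\eps$. Comparing $H_D$ with $H_D^0$ from then on and using \eqref{eq:tail}, we get it for all $s\ge s_0$ with the bound $4\eps$.

By Lemma \ref{lem:hop} there is $s_1\ge s_0$ with $\int_{s_1}^\infty\|Oe^{-is\Delta}\delta_1\|\,ds\le\eps$. On the relevant particle number sector the truncated Hamiltonians are uniformly bounded and converge strongly. So we can fix a finite $\ell\ge M$ such that $\varphi$ and the range of $J$ are supported in the first $\ell$ sites and \eqref{eq:down} holds at $s=s_1$ with $5\eps$.

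Given $s_2$, for large finite $L$ we have \eqref{eq:down} at $s=s_1$ with $6\eps$ and \eqref{eq:closed} with $2\eps$. Compare $H_D$ with $H_D^0$ once more, now using \eqref{eq:closed} and $\|V\|\le3$. This gives \eqref{eq:down} on $[s_1,s_2]$ with $12\eps$.
\end{proof}

\section{Operations Commuting with the Free Evolution}\label{sec:proc}

We first rewrite battery and particles as a spin chain. A \emph{row} is the space $\CR=(\C^{16})^{\otimes\ell}$, with four qubits in each of $\ell$ columns. Three of them carry the modes $c_{x,\mu}$ by the Jordan--Wigner transformation in lexicographic order. The fourth qubits of the first $M$ columns carry the battery, with $\beta_j$ represented by the string $1^j0^{M-j}$. Let $n_x$ and $X_x$ be the projection onto $1$ and the flip of these qubits. On the span of these strings
\[
H_A=\sum_{x=1}^M\big(n_x+\tfrac12n_{x-1}X_x(1-n_{x+1})\big),\qquad p=1-n_1,
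\]
where $n_0=1$ and $n_{M+1}=0$. These formulas extend $H_C$ and $V$ to $\CR$ and $\CH_B\otimes\CR$, leaving the original spaces invariant. Now $H_C$ is a sum of terms on at most three consecutive columns, boundedly many at each column, taken from a finite list independent of $M$ and $\ell$. The operator $V$ involves only the first column, and $\beta_0\otimes\varphi$ is a product vector.

We want to apply an arbitrary unitary to a row without disturbing its time evolution. This becomes possible with further rows as references. The method of partial swaps used here is due to Marvian and Mann \cite{MM08} and to Lloyd, Mohseni and Rebentrost \cite{LMR14}. For its use under conservation laws see also \cite{PSSW18}.

Take rows $0,\dots,n$ and let $H_R=\sum_{j=0}^nH_C^{(j)}$ be the sum of their Hamiltonians. The swap $\Sigma_{ij}$ of two rows commutes with $H_R$. Fix a finite set $\mathcal S$ of unit vectors in $\C^{16}$ whose projections span the real space of Hermitian matrices. Put
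\[
(j_1,\dots,j_{2n})=(0,1,\dots,n-1,n-1,\dots,1,0),\qquad\Sigma_{(l)}=\Sigma_{j_l,j_l+1}.
\]

\begin{Lemma}\label{lem:swap}
For every unitary $W$ on $\CR$ and every $\eps>0$ there are $n\in\N$, a tensor product $\sigma\in\CR^{\otimes n}$ of vectors from $\mathcal S$, and $m_1,\dots,m_{2n}\in\N$ such that
\[
\big\|e^{im_{2n}\Sigma_{(2n)}}\cdots e^{im_1\Sigma_{(1)}}(\zeta\otimes\sigma)-W\zeta\otimes\sigma\big\|\le\eps\|\zeta\|\qquad(\zeta\in\CR).
\]
\end{Lemma}

\begin{proof}
Write $W=\exp(i\sum_{l=1}^rc_l\kb{\sigma_l}{\sigma_l})$, where the $c_l$ are real and the $\sigma_l\in\CR$ are products of vectors from $\mathcal S$. Extend $c_l$ and $\sigma_l$ periodically in $l$. For $n=rn'$ put $\sigma=\sigma_1\otimes\dots\otimes\sigma_n$, $\theta_j=c_j/n'$ and
\[
\tilde W=e^{i\theta_n\Sigma_{0n}}\cdots e^{i\theta_1\Sigma_{01}} .
\]
The compression of $\tilde W$ to $\CR\otimes\sigma$ is the ordered product of the operators $\cos\theta_j+i\sin\theta_j\kb{\sigma_j}{\sigma_j}$. By the Lie product formula it tends to $W$ as $n'\to\infty$. Since $W$ and $\tilde W$ are unitary, $\|\tilde W(\zeta\otimes\sigma)-W\zeta\otimes\sigma\|\to0$ uniformly on unit vectors.

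Because $e^{\pm i\pi\Sigma/2}=\pm i\Sigma$, the product in the statement equals $\tilde W$ if $m_j$ is replaced by $\frac\pi2+\theta_j$ for $j\le n$ and by $-\frac\pi2$ for $j>n$. Finally, $\N$ is dense modulo $2\pi$.
\end{proof}

This product is executed by a Feynman clock \cite{Fe86}, which we call the \emph{head}. It is a particle on a track with positions $\tau=1,\dots,L'$, and it carries a qubit with flip $X$ and initial state $\ket+$, where $X\ket+=\ket+$. Place column $x$ of row $j$ at the point $(x,j)$ of the plane. The track has three parts.
\begin{enumerate}
\item It runs from $(\tau_0,0)$ to $(1,0)$. This delays the operation.
\item For $l=1,\dots,2n$ it makes a round trip in row $j_l$, through the columns $1,\dots,\ell+m_l$ and back through $\ell+m_l,\dots,1$. On arrival at a column $x\le\ell$, in either direction, the $x$-th columns of the rows $j_l$ and $j_l+1$ are swapped, controlled by the qubit of the head. On arrival at a column $x>\ell$ on the outward leg, $e^{iX}$ is applied.
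\item It leaves to the right along row $0$. Let $\tau_1$ be the first position of this part.
\end{enumerate}
No other gates are applied. Let $Y_\tau$ be the product of all gates up to the arrival at $\tau$. If $C$ is the controlled swap of the two whole rows, the $l$-th round trip contributes $Ce^{im_lX}C=\exp(im_lX\otimes\Sigma_{(l)})$. Thus $Y_\tau=1$ for $\tau\le\tau_0$, and $Y_\tau$ has a constant value $\bar Y$ for $\tau\ge\tau_1$. The unitary $\bar Y$ commutes with $H_R$, and with the qubit in the state $\ket+$ it acts as the product in Lemma \ref{lem:swap}.

With $Y=\sum_\tau\kb\tau\tau\otimes Y_\tau$, and with $\Delta'$ denoting $\Delta_{L'}$ on the position of the head, we define
\begin{equation}\label{eq:tot}
H_{\rm tot}=H_B+\Delta_L+V\otimes O+Y(H_R+\Delta')Y^* .
\end{equation}
Here $V$ acts on $\CH_B$ and row $0$. The apparatus consists of rows, timer, qubit and position of the head. Its Hilbert space is denoted by $\mathcal M$, and its initial vector is
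\[
\gamma=(\beta_0\otimes\varphi)\otimes\sigma\otimes\delta_1\otimes\ket+\otimes\delta_1\in\mathcal M .
\]
Although $Y$ is not local, $H_{\rm tot}$ is. The reason is that the head only drags a symmetry defect through the rows.

\begin{Proposition}\label{prop:kit}
There is a kit with the following property. For every drainable system and all finite choices of the parameters above, with $L>x_0$ and $L'\ge\tau_1$, there are a device and an isometry $\mathcal M\to\CK^{\otimes\mathsf P}$ which maps $\gamma$ to a product of basis vectors and, tensored with the identity of $\CH_B$, intertwines $H_{\rm tot}$ with $H_{\rm dev}$.
\end{Proposition}

\begin{proof}
Let $o=(1,0)$. A cell consists of a factor $\C^{16}$ for the rows, six slots for the head, two slots for the timer and one further qubit. A slot for the head is a copy of $\C\oplus\C^2$, which is either empty or holds the head with its qubit. The track visits each cell at most six times, so its positions can be assigned to distinct slots. A slot for the timer is a qubit. We lay the path of the timer from $(x_0,0)$ to $(1,0)$ and then, in the second slots, from $(1,0)$ to the right. Its step between $x_0$ and $x_0+1$ flips the further qubit at $o$, so that $O$ becomes a projection on that qubit. All unused factors are in a fixed basis state. This defines an embedding of $\mathcal M$.

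The steps of the timer and the terms of $H_R$ are local. The operator $V\otimes O$ consists of a term in the cell $o$ and of $a\otimes\tilde h+a^*\otimes\tilde h^*$, where $\tilde h=p\,c^*_{1,1}c_{1,0}\,O$ also acts in that cell. It remains to consider
\begin{align*}
Y(H_R+\Delta')Y^*-H_R={}&\sum_{\tau<L'}\big(\kb{\tau+1}\tau\otimes Y_{\tau+1}Y_\tau^*+\text{h.c.}\big)\\
&+\sum_\tau\kb\tau\tau\otimes(Y_\tau H_RY_\tau^*-H_R).
\end{align*}
A term of the first sum moves the head between two slots in equal or adjacent cells and applies at most one gate. In the second sum only positions on a round trip contribute. Let $C_{\le x}$ be the controlled swap of the first $x$ columns of the two rows concerned. If the head is in a column $x\le\ell$, then $Y_\tau=C_{\le x}Y'$ on the outward leg and $Y_\tau=C_{\le x-1}Y'$ on the return leg, in each case with a unitary $Y'$ commuting with $H_R$. If $x>\ell$, then $Y_\tau$ itself commutes with $H_R$.

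The two rows have the same Hamiltonian. So $C_{\le x}$ commutes with the sum of the two copies of any term of $H_C$ which lies on one side of the cut between $x$ and $x+1$. Only terms crossing the cut contribute to $Y_\tau H_RY_\tau^*-H_R$. This operator therefore acts on the qubit of the head and on a rectangle of at most $4\times2$ cells containing the head, and it has finitely many possible forms.

We have written $H_{\rm tot}-H_B$ in terms of boundedly many operators near each cell. They are taken from a finite list which depends neither on the system nor on the parameters. Assign each of them to the lower left corner of the smallest rectangle containing its support, and add those with the same corner. This gives instructions from a fixed finite set. Choose $\mathsf P$ large enough to contain all the blocks $u+Q$ which are used.

Finally, the image of $\gamma$ is, up to a phase, a product of vectors from a fixed finite subset of $\CK$. For each of these vectors fix a unitary mapping it to a basis vector, and conjugate cell by cell. The set of instructions remains finite.
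\end{proof}

\section{Time Reversal by Recurrence}\label{sec:rev}

The criterion in \cite{GHK17} uses specially prepared entangled inputs to run the absorption backwards. We have no means to prepare such inputs at the right moment. Instead we use that for a selfadjoint operator $H'$ on a finite dimensional space, $e^{-itH'}$ comes arbitrarily close to $1$ at arbitrarily large times. This way of replacing negative times by positive ones is familiar in control theory, see for example \cite{BB14}. We apply it to everything except the position of the head, so that the download is undone while the operation is not.

\begin{Theorem}\label{th:device}
There is a kit with the following property. For every drainable system, every unitary $U$ on $\CH_B$ and every $\eps>0$ there are a device, a product $\gamma\in\CK^{\otimes\mathsf P}$ of basis vectors, a unit vector $\gamma'\in\CK^{\otimes\mathsf P}$ and a time $t>0$ such that
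\[
\|e^{-itH_{\rm dev}}(\psi\otimes\gamma)-U\psi\otimes\gamma'\|\le\eps\|\psi\|\qquad(\psi\in\CH_B).
\]
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:kit} it suffices to prove the estimate for $H_{\rm tot}$, and we do so with $22\eps$ in place of $\eps$. For the moment let $L'=\infty$, and put $\vartheta(s)=e^{-is\Delta'}\delta_1$. We include the reference rows in the Hamiltonians of Section \ref{sec:down}, so that now
\[
H_D^0=H_B+H_R+\Delta_L,\qquad H_D=H_D^0+V\otimes O .
\]
They act on all factors except the position of the head, and $H_D^0$ commutes with $\bar Y$. The parameters are chosen in the following order.
\begin{enumerate}
\item Take $\ell,x_0,s_1,\varphi,J$ from Proposition \ref{prop:down}.
\item Take $n,\sigma,m_1,\dots,m_{2n}$ from Lemma \ref{lem:swap} for $W=JUJ^*+1-JJ^*$.
\item Take $\tau_0$ with $\int_0^{s_1}\|1_{>\tau_0}\vartheta(s)\|\,ds\le\eps$. This determines $\tau_1$.
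\item Take $s_2>s_1$ such that both the integral and the supremum of $\|1_{<\tau_1}\vartheta(s)\|$ over $s\ge s_2$ are at most $\eps$.
\item Take a finite $L>x_0$ for which \eqref{eq:down} and \eqref{eq:closed} hold.
\item Take $t>s_2$ with $\|e^{-itH_D}-1\|\le\eps$.
\end{enumerate}
Steps (3) and (4) use Lemma \ref{lem:hop}. For a unit vector $\psi$ put
\[
\Xi\psi=\psi\otimes(\beta_0\otimes\varphi)\otimes\sigma\otimes\delta_1\otimes\ket+,\qquad
\Phi\psi=\Omega\otimes J\psi\otimes\sigma\otimes\delta_1\otimes\ket+ .
\]
Then $\psi\otimes\gamma=\Xi\psi\otimes\vartheta(0)$, and our choices give
\begin{equation}\label{eq:two}
\|e^{-isH_D}\Xi\psi-e^{-isH^0_D}\Phi\psi\|\le\eps\quad(s_1\le s\le s_2),\qquad\|\bar Y\Phi\psi-\Phi U\psi\|\le\eps .
\end{equation}
We follow $\Psi(s)=e^{-is\hat H}(\psi\otimes\gamma)$ through three time intervals, where
\[
\hat H=Y^*H_{\rm tot}Y=H_D^0+\Delta'+\sum_\tau\kb\tau\tau\otimes Y_\tau^*VY_\tau\otimes O .
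\]

\emph{Download.} The operator $\hat H-(H_D+\Delta')$ has norm at most $6$ and vanishes for $\tau\le\tau_0$. By \eqref{eq:duh}, choice (3) and \eqref{eq:two},
\[
\|\Psi(s_1)-e^{-is_1H_D^0}\Phi\psi\otimes\vartheta(s_1)\|\le7\eps .
\]

\emph{Operation.} The operator $\hat H-(H_D^0+\Delta')$ is the tensor product of $O$ with an operator of norm at most $3$. By \eqref{eq:duh} and \eqref{eq:closed},
\[
\|\Psi(s_2)-e^{-is_2H_D^0}\Phi\psi\otimes\vartheta(s_2)\|\le10\eps .
\]
Now $e^{-is_2H_D^0}\Phi\psi=\bar Y^*e^{-is_2H_D^0}\bar Y\Phi\psi$. Applying the second inequality of \eqref{eq:two}, and then the first one to $U\psi$, we obtain
\[
\|\Psi(s_2)-\bar Y^*e^{-is_2H_D}\Xi U\psi\otimes\vartheta(s_2)\|\le12\eps .
\]

\emph{Upload.} The operator $\hat H-(\bar Y^*H_D\bar Y+\Delta')$ has norm at most $6$ and vanishes for $\tau\ge\tau_1$. By \eqref{eq:duh} and choice (4),
\[
\|\Psi(t)-\bar Y^*e^{-itH_D}\Xi U\psi\otimes\vartheta(t)\|\le18\eps .
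\]

Since $Y$ fixes $\psi\otimes\gamma$, we have $e^{-itH_{\rm tot}}(\psi\otimes\gamma)=Y\Psi(t)$. Further $Y\bar Y^*=1$ for $\tau\ge\tau_1$. With choices (4) and (6) we arrive at
\[
\|e^{-itH_{\rm tot}}(\psi\otimes\gamma)-\Xi U\psi\otimes\vartheta(t)\|\le21\eps .
\]
As $t$ is now fixed and $\CH_B$ is finite dimensional, the same holds with $22\eps$ for all unit vectors $\psi$ if $L'$ is finite and large enough. The vector $\Xi U\psi\otimes\vartheta(t)$ has the form $U\psi\otimes\gamma'$.
\end{proof}

\section{A Physically Universal Hamiltonian}\label{sec:lattice}

Let $d\ge2$, let $\ee_1,\dots,\ee_d$ be the unit vectors of $\Z^d$, and regard $\Z^2$ as the plane spanned by $\ee_1,\ee_2$. Fix the kit of Theorem \ref{th:device}. By adding an idle tensor factor to $\CK$ we may assume that $\dim\CK\ge2d$. The space of one site is
\[
\C^q=\C\ket0\oplus\C\ket1\oplus(\C^{\CI}\otimes\CK),
\]
where $\ket2,\dots,\ket{q-1}$ enumerate the product basis of the last summand. According to the three summands a site is \emph{vacant}, a \emph{wall}, or a \emph{cell} carrying an instruction. On $\C^q$ put
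\[
z=\kb00,\qquad b=b^{(1)}=\sum_{x=1}^{q-1}\kb{x-1}x,\qquad b^{(2)}=b^*b=1-z .
\]
Subscripts indicate the site on which an operator acts, and $\bar z_y=\prod_{j=1}^dz_{y+\ee_j}$.

There are two kinds of terms. The first kind executes instructions. Let $o=2\ee_1+2\ee_2$. Let $\Pi_{u,\iota}$ be the projection onto the configurations in which all sites of $u+Q$ are cells and $u$ carries the instruction $\iota$. With $h_\iota,\tilde h_\iota$ acting on the factors $\CK$ of these cells, put
\[
I_u=\sum_{\iota\in\CI}\Pi_{u,\iota}\Big(h_\iota+\bar z_{u-o}\big(b_{u-o}\,\tilde h_\iota+b^*_{u-o}\,\tilde h_\iota^*\big)\Big).
\]
The site $u-o$, the sites of $\bar z_{u-o}$ and the block $u+Q$ are disjoint, so $I_u$ is selfadjoint. The definition is not circular, because the kit does not depend on the operator $a$ to which it is coupled.

The second kind lets vacant sites erode whatever lies next to them. For $1\le i\le d$ and $r\in\{1,2\}$ put
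\[
E_{u,i,r}=b^{(r)}_u\;\kb{2i-2+r}{0}_{u+\ee_i}\;\bar z_{u+\ee_i}\prod_{j\ne i}z_{u+\ee_j}.
\]
The symbol written at $u+\ee_i$ determines $i$ and $r$. Our Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{u\in\Z^d}\Big(I_u+\sum_{i,r}\big(E_{u,i,r}+E_{u,i,r}^*\big)\Big).
\end{equation}
It is translation invariant and has finite range. The constraint $\bar z$ is borrowed from the North-East model of kinetically constrained dynamics \cite{RMJ92}. Its effect is that an island can be eroded from a corner, while a rectangular hole cannot grow.

For $n\in\N$ let
\[
\Lambda=\{-n,\dots,0\}^d,\qquad\Lambda^+=\{-n,\dots,1\}^d,\qquad\CH_B=(\C^q)^{\otimes\Lambda}.
\]
Let $\Omega\in\CH_B$ be the vacant configuration, and let $a=b_0$ be the operator $b$ at the origin. Given a device, place it in the plane $\Z^2$ with its corner at $o$, so that it is disjoint from $\Lambda^+$. Consider the configurations which are arbitrary on $\Lambda$, vacant on $\Lambda^+\setminus\Lambda$, cells with the instructions of the device on $\mathsf P$, and walls elsewhere. Their span is a copy $\mathcal L$ of $\CH_B\otimes\CK^{\otimes\mathsf P}$.

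\begin{Lemma}\label{lem:cage}
Every term of \eqref{eq:H} leaves $\mathcal L$ invariant, and all but finitely many vanish on it. The restriction of $H$ to $\mathcal L$ is the operator $H_{\rm dev}$ of \eqref{eq:dev}, with an operator $H_B$ which does not depend on the device.
\end{Lemma}

\begin{proof}
In $\mathcal L$ vacant sites occur only in $\Lambda^+$. Because $d\ge2$,
\begin{equation}\label{eq:corner}
y+\ee_j\in\Lambda^+\ \text{for all }j\quad\Longleftrightarrow\quad y\in\Lambda .
\end{equation}
So $\bar z_y$ vanishes on $\mathcal L$ unless $y\in\Lambda$.

If $E_{u,i,r}$ or its adjoint is nonzero on $\mathcal L$, it follows that $u+\ee_i\in\Lambda$. Also $u+\ee_j\in\Lambda^+$ for $j\ne i$, so the $i$-th coordinate of $u$ is at least $-n$, and $u\in\Lambda$. These terms thus change only sites of $\Lambda$, and their constraints refer to sites of $\Lambda^+$.

If $I_u$ is nonzero on $\mathcal L$, then $u+Q\subset\Lambda\cup\mathsf P$. The block is connected, while $\Lambda$ and $\mathsf P$ are not adjacent, so it lies in one of them. If it lies in $\Lambda$, then $I_u$ changes only sites of $\Lambda$, since the part involving $b_{u-o}$ vanishes unless $u-o\in\Lambda$. Let $H_B$ be the sum of these terms and of the erosion terms, with $z$ replaced by $1$ on $\Lambda^+\setminus\Lambda$.

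The blocks in $\mathsf P$ give the remaining terms of \eqref{eq:dev}. Indeed, $\tilde h_{\iota(u)}=0$ for $u\ne o$, and $\bar z_0=1$ on $\mathcal L$.
\end{proof}

The box may contain walls, devices and smaller boxes of its own. Nevertheless it can be emptied through its corner. The following induction is a variant of the site by site controllability argument of \cite{BG07}.

\begin{Lemma}\label{lem:drain}
$(\CH_B,H_B,a,\Omega)$ is a drainable system.
\end{Lemma}

\begin{proof}
The operator $a$ is a contraction. It annihilates $\Omega$, and so does every term of $H_B$.

Let $\mathfrak A$ be the unital algebra, not assumed to be closed under adjoints, generated by $H_B$, $a$ and $a^*a$. Enumerate $\Lambda$ as $u^1=0,u^2,\dots$ with nonincreasing sum of coordinates. For a configuration $c$ of the first $k$ sites let $A_c=\kb{0\dots0}{c}\otimes1$. We show by induction on $k$ that all $A_c$ belong to $\mathfrak A$. For $k=1$ this holds because $\kb0x=(1-b^*b)\,b^x$.

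Assume the assertion for $k$ and put $u=u^{k+1}$. The projection $A_0$ onto the configurations whose first $k$ sites are vacant is then in $\mathfrak A$. Choose $i$ with $y:=u+\ee_i\in\Lambda$, and note that $y$ is among the first $k$ sites. For $r\in\{1,2\}$ let $c$ have the value $2i-2+r$ at $y$ and the value $0$ at the other $k-1$ sites. We claim that
\begin{equation}\label{eq:infect}
A_cH_BA_0=A_0\,b^{(r)}_u .
\end{equation}
Only terms which change the vacant site $y$ can contribute, and there are three candidates.
\begin{itemize}
\item The term $I_{y+o}$, if it is part of $H_B$, requires a cell at $y+o\in\Lambda$. This site precedes $y$ and is vacant.
\item A term $E^*_{y,i',r'}$ of $H_B$ requires a nonzero symbol at $y+\ee_{i'}\in\Lambda$. This site also precedes $y$ and is vacant.
\item A term $E_{y-\ee_{i'},i',r'}$ writes the symbol $2i'-2+r'$ at $y$. So only $E_{u,i,r}$ contributes.
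\end{itemize}
The constraints of $E_{u,i,r}$ refer to sites of $\Lambda^+$ with a larger sum of coordinates than $u$. These are vacant on the range of $A_0$, which proves \eqref{eq:infect}.

It follows that $A_0\kb0x_u=(A_0-A_0b^{(2)}_u)(A_0b_u)^x$ lies in $\mathfrak A$ for all $x$. Multiplying on the right by the $A_c$ for arbitrary configurations $c$ of the first $k$ sites completes the induction.

For $k=|\Lambda|$ we find that $\kb\Omega\chi\in\mathfrak A$ for all $\chi\in\CH_B$. Hence every nonzero invariant subspace contains $\Omega$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{th:main}
For every $d\ge2$ the translation invariant finite range Hamiltonian \eqref{eq:H} on $\Z^d$ is physically universal.
\end{Theorem}

\begin{proof}
Let $R$, $U$ and $\eps$ be given. By translation invariance we may assume that $R\subset\Lambda$ for some $n$. Extend $U$ by the identity to $\CH_B$. By Lemma \ref{lem:drain} we can apply Theorem \ref{th:device} with precision $\eps/2$. This yields a device, basis states of its cells and a time $t$.

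The program consists of vacant sites on $\Lambda^+\setminus R$, the cells of the device with their instructions and basis states on $\mathsf P$, and walls elsewhere. For every initial vector on $R$ the initial state of the lattice is given by a vector in $\mathcal L$. By Lemma \ref{lem:cage} it evolves by $e^{-itH_{\rm dev}}$ in all sufficiently large finite volumes, hence also under $\alpha_t$.

Unit vectors at distance at most $\eps/2$ define states at distance at most $\eps$. Restriction to $R$ gives the estimate of Definition \ref{def:pu} for pure $\rho$, and convexity gives it for all $\rho$.
\end{proof}

\begin{Corollary}\label{cor:channel}
Let $R\subset\Z^d$ be finite, let $\mathcal E$ be a completely positive trace preserving map on $R$, and let $\eps>0$. There are a finite set $R'$ disjoint from $R$, a product of basis states on $R'$ and a time $t>0$ with the following property. If the lattice starts in any state which restricts to this product on $R'$ and to $\rho$ on $R$, then under \eqref{eq:H} the state of $R$ at time $t$ is within $\eps$ of $\mathcal E(\rho)$.
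\end{Corollary}

\begin{proof}
By Stinespring's theorem $\mathcal E$ is induced by a unitary on $R$ and $2|R|$ further sites which start in a basis state. Apply Theorem \ref{th:main} to this unitary with precision $\eps/2$, and include the further sites in the program. Uniformly on the unit ball of the observables of $R$, their images under $\alpha_t$ can be approximated within $\eps/4$ by observables in a finite set $R\cup R'$. The restriction of the program to $R'$ is pure, so together with $\rho$ it determines the initial state on $R\cup R'$. The state outside this set changes the expectations by at most $\eps/2$.
\end{proof}

\begin{Remark}
The proof of Theorem \ref{th:device} shows that at time $t$ the surroundings of $R$ have returned to their initial state, up to the prescribed error and except for the position of the head. On the other hand, the use of recurrence gives no useful bound on $t$, so efficient physical universality in the sense of \cite{Sc15a} is not obtained. Nor does the construction cover $d=1$. The second dimension enters both in \eqref{eq:corner} and in the arrangement of the reference rows.
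\end{Remark}

\end{document}
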